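\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\crk}{\operatorname{crk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\IH}{\operatorname{IH}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
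Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\Large\bf Kazhdan-Lusztig polynomials of matroids have no internal zeros}

\bigskip
{\small
\begin{quote}
\noindent{\em Abstract.}
We prove that every coefficient of the Kazhdan-Lusztig polynomial of a matroid, from the constant term to the leading term, is strictly positive, and that the inverse Kazhdan-Lusztig polynomial has the same degree and the same property. This strengthens the known non-negativity theorems. It also settles the parts of the conjectures of Elias--Proudfoot--Wakefield and Gao--Xie that survive the recent counterexamples to log concavity. Along the way we show that both polynomials satisfy the analogue of Kalai's product inequality for polytopes, and we describe their common degree in terms of chains of flats.
\end{quote}}

\section{Introduction}
This paper asks which coefficients of the Kazhdan-Lusztig polynomial of a matroid are non-zero. To put the answer in context, we first review what is known about these coefficients.

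Elias, Proudfoot, and Wakefield \cite{EPW} attached a polynomial $P_M(t)$ to every loopless matroid $M$, and Gao and Xie \cite{GX} introduced a companion $Q_M(t)$, the inverse Kazhdan-Lusztig polynomial. For a flat $F$, let $M_F$ and $M^F$ be the localization and the contraction at $F$. We write $f\preceq g$ if $g-f$ has non-negative coefficients.

\begin{itemize}
\item {\bf Positivity:} We have $P_M(t)\succeq 0$. This was proved for representable matroids in \cite[Corollary 3.11]{EPW} and in general by Braden, Huh, Matherne, Proudfoot, and Wang, who also proved that $Q_M(t)\succeq 0$ \cite[Theorems 1.2 and 1.5]{SHT}.
\item {\bf Monotonicity:} For every flat $F$, we have $P_M(t)\succeq P_{M^F}(t)$ \cite[Theorem 1.4]{SHT}.
\item {\bf Shape:} The coefficients of each polynomial were conjectured to be log concave with no internal zeros \cite[Conjecture 2.5]{EPW}, \cite[Conjecture 4.2]{GX}. Log concavity fails, as shown by Cheng and Liu \cite{CL} for $P_M(t)$ and by Badalov \cite{Bad} for $Q_M(t)$. Their examples have no internal zeros, and to our knowledge that clause of both conjectures has remained open. It is known for special families, such as sparse paving matroids for $P_M(t)$ \cite{Zhang} and paving matroids for $Q_M(t)$ \cite{XZ}. For arbitrary $M$, it is known that $P_M(t)=1$ if the linear coefficient vanishes \cite[Proposition 2.14]{EPW}.
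\end{itemize}

We obtain the following improvements, valid for all loopless matroids.

\begin{itemize}
\item {\bf Positivity:} The polynomials $P_M(t)$ and $Q_M(t)$ have the same degree, and all coefficients of both, up to that degree, are strictly positive (Theorem \ref{main}). In particular, neither has internal zeros.
\item {\bf Monotonicity:} For every flat $F$, we have (Theorem \ref{product} and Corollary \ref{productQ})
$$P_M(t)\succeq P_{M_F}(t)P_{M^F}(t)\qquad\text{and}\qquad Q_M(t)\succeq Q_{M_F}(t)Q_{M^F}(t).$$
\item {\bf Shape:} Each coefficient of $P_M(t)$ is at most $\nu(M)$ times the one before it, where $\nu(M)$ is the number of flats of a certain kind (Proposition \ref{ratio}).
\end{itemize}

\begin{remark}
No such statement holds for Coxeter groups, where any polynomial with constant term 1 and non-negative integer coefficients can occur \cite{Polo}. The right comparison is with $g$-polynomials of polytopes. For these, the product inequality was conjectured by Kalai and first proved, in the rational case, by Braden and MacPherson \cite{BM}. Kalai used it to show that $g_k=0$ implies $g_{k+1}=0$ \cite[Theorem 1.4]{Braden}. We borrow his plan, which is to bound a coefficient above by contributions from smaller intervals, and then to bound each contribution by the previous coefficient. His first step is a numerical identity for polytopes. We know of no analogous identity for matroids, and use a complex of modules in its place.
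\end{remark}

The paper is arranged as follows. Section \ref{sec:comb} (Combinatorics) states two results on coefficients, Theorems \ref{product} and \ref{atom}, and derives everything else from them.

Section \ref{sec:alg} (Algebra) proves Theorem \ref{product} by showing that a certain map out of the intersection cohomology module of $M$ is surjective. We rely on the main results of \cite{SHT}, recalled in Theorem \ref{input}. The language of stalks, costalks, and pure modules also comes from that paper, and we claim no novelty for the general lemmas about them. See \cite{Parity} for an intrinsic treatment of the same module.

Section \ref{sec:top} (Topology) proves Theorem \ref{atom}. For each flat of rank one we build a complex of pure modules, and we control its grading using the homology of geometric semilattices. The complex is a variant of the Rouquier complex of \cite{SHT}. The technique of passing to a minimal complex and proving that it is linear is adapted from \cite{EW,SHT}.

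\section{Combinatorics}\label{sec:comb}
Here we state the two basic theorems and deduce strict positivity from them.

\subsection{Definitions}
Throughout, $M$ is a loopless matroid of rank $d$ on a finite set $E$, and $\crk F=d-\rk F$. As in \cite{EPW}, the matroids $M_F$, $M^F$, and $M^F_G$ have lattices of flats $[\emptyset,F]$, $[F,E]$, and $[F,G]$. (Subscripts and superscripts are exchanged in \cite{SHT}.) An {\bf atom} is a flat of rank one.

The polynomials $P_M(t)$ are characterized \cite[Theorem 2.2]{EPW} by the conditions that $P_M(t)=1$ if $d=0$, that $\deg P_M(t)<d/2$ if $d>0$, and that
$$t^dP_M(t^{-1})=\sum_F\chi_{M_F}(t)P_{M^F}(t),$$
where $\chi$ is the characteristic polynomial. The polynomials $Q_M(t)$ are characterized \cite[Theorem 1.3]{GX} by $Q_M(t)=1$ if $d=0$, together with either of the identities
\begin{equation}\label{inverse}
\sum_F(-1)^{\rk F}Q_{M_F}(t)P_{M^F}(t)=0=\sum_F(-1)^{\rk F}P_{M_F}(t)Q_{M^F}(t)\qquad(d>0).
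\end{equation}
We have $\deg Q_M(t)<d/2$ if $d>0$. We use the non-negativity of both polynomials freely.

If $d$ is odd, let $\tau(M)$ be the coefficient of $t^{(d-1)/2}$ in $P_M(t)$, and if $d$ is even, let $\tau(M)=0$. The terms of \eqref{inverse} with $\emptyset<F<E$ have degree at most $(d-2)/2$. So for odd $d$, the coefficient of $t^{(d-1)/2}$ in $Q_M(t)$ is also $\tau(M)$, as observed in \cite[Theorem 4.1]{Vecchi}.

\subsection{Inequalities}
The first result bounds $P_M(t)$ from below. It is proved in Subsection \ref{sec:restrict}.

\begin{theorem}\label{product}
For every flat $F$, we have $P_M(t)\succeq P_{M_F}(t)P_{M^F}(t)$.
\end{theorem}

The second, proved in Subsection \ref{sec:mult}, gives bounds from above. For an atom $A$, put
\begin{align*}
B_{M,A}(t)&:=\sum_{F\not\geq A}\tau(M^F)\,t^{(\crk F-1)/2}P_{M_F}(t),\\
R_{M,A}(t)&:=\sum_{F\geq A}(-1)^{\crk F}Q_{M_F}(t)P_{M^F}(t).
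\end{align*}
Only flats of odd corank contribute to the first sum.

\begin{theorem}\label{atom}
For every atom $A$, the following hold.
\begin{enumerate}
\item $P_M(t)\preceq P_{M^A}(t)+tB_{M,A}(t)$.
\item $P_M(t)\preceq B_{M,A}(t)$.
\item $R_{M,A}(t)\succeq 0$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $M$ be the uniform matroid of rank 5 on 6 elements. By the tables in \cite{EPW}, we have $P_M(t)=1+9t+5t^2$ and $P_{M^A}(t)=1+5t$. The flats of odd corank that avoid $A$ are five of rank 4, ten of rank 2, and one of rank 0. They are all Boolean, and $\tau(M^F)$ equals 1, 2, and 5, respectively. Hence $B_{M,A}(t)=5+20t+5t^2$. On linear terms, part 1 reads $9\leq 5+5$. On quadratic terms, part 2 is an equality.
\end{example}

\begin{corollary}\label{productQ}
For every flat $F$, we have $Q_M(t)\succeq Q_{M_F}(t)Q_{M^F}(t)$.
\end{corollary}

\begin{proof}
We use induction on $d$. There is nothing to prove if $F=\emptyset$, so choose an atom $A\leq F$. Applying \eqref{inverse} to the contractions of $M$ gives
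\begin{equation}\label{Qsum}
\sum_{G\geq A}R_{M_G,A}\,Q_{M^G}=\sum_{K\geq A}Q_{M_K}\sum_{G\geq K}(-1)^{\rk G-\rk K}P_{M^K_G}\,Q_{M^G}=Q_M.
\end{equation}
All factors on the left are non-negative by Theorem \ref{atom}(3). Discard the terms with $G\not\leq F$, and apply the inductive hypothesis to $M^G$ in the others. We obtain
$$Q_M\;\succeq\sum_{A\leq G\leq F}R_{M_G,A}\,Q_{M^G_F}\,Q_{M^F}=Q_{M_F}Q_{M^F},$$
where the equality is \eqref{Qsum} for $M_F$.
\end{proof}

\subsection{Strict positivity}
Let $\nu(M)$ be the number of flats $F$ with $\tau(M^F)>0$.

\begin{proposition}\label{ratio}
We have $P_M(t)\preceq 1+\nu(M)\,tP_M(t)$. In other words, the coefficients $c_k$ of $P_M(t)$ satisfy $c_0\leq 1$ and $c_{k+1}\leq\nu(M)\,c_k$ for all $k\geq 0$.
\end{proposition}

\begin{proof}
This is clear if $d=0$. Otherwise, choose an atom $A$. The sum defining $B_{M,A}(t)$ has $\nu(M)-\nu(M^A)$ non-zero terms, and Theorem \ref{product} gives
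$$\tau(M^F)\,t^{(\crk F-1)/2}P_{M_F}(t)\preceq P_{M^F}(t)P_{M_F}(t)\preceq P_M(t)$$
for each of them. It also gives $P_{M^A}(t)\preceq P_M(t)$. By Theorem \ref{atom}(1) and induction on $d$,
$$P_M(t)\preceq 1+\nu(M^A)\,tP_{M^A}(t)+\big(\nu(M)-\nu(M^A)\big)\,tP_M(t)\preceq 1+\nu(M)\,tP_M(t).\qedhere$$
\end{proof}

A {\bf $\tau$-chain of length $m$} is a chain of flats $\emptyset=F_0<\cdots<F_m=E$ such that $\tau(M^{F_{j-1}}_{F_j})>0$ for $1\leq j\leq m$. We can now prove the main theorem.

\begin{theorem}\label{main}
For every loopless matroid $M$ of rank $d$ and every integer $k\geq 0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $k\leq\deg P_M(t)$;
\item[(ii)] the coefficient of $t^k$ in $P_M(t)$ is positive;
\item[(iii)] $M$ has a $\tau$-chain of length $d-2k$;
\item[(iv)] the coefficient of $t^k$ in $Q_M(t)$ is positive.
\end{enumerate}
In particular, $P_M(t)$ and $Q_M(t)$ have the same degree, and neither has internal zeros.
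\end{theorem}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Proposition \ref{ratio} shows that (i) implies (ii).

Assume (ii). By Theorem \ref{atom}(2), there is a flat $F<E$ with $\tau(M^F)>0$ such that $P_{M_F}(t)$ has a positive coefficient in degree $k-(\crk F-1)/2$. By induction, $M_F$ has a $\tau$-chain of length $\rk F-2k+\crk F-1=d-2k-1$. Appending $E$ gives (iii).

Assume (iii). Repeated use of Corollary \ref{productQ} gives $Q_M\succeq\prod_jQ_{M^{F_{j-1}}_{F_j}}$. The $j^{\text{th}}$ factor has a positive coefficient in degree $(\rk F_j-\rk F_{j-1}-1)/2$, and these degrees add up to $k$. This gives (iv).

Finally, \eqref{inverse} expresses $Q_M$ as a signed sum of the products $P_{M_F}Q_{M^F}$ with $F\neq\emptyset$. By induction and Theorem \ref{product}, each product has degree $\deg P_{M_F}+\deg P_{M^F}\leq\deg P_M$. Thus (iv) implies (i).
\end{proof}

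\begin{remark}
Theorem \ref{product} is an equality when $M=M_F\oplus M^F$ \cite[Proposition 2.7]{EPW}. Theorem \ref{main} cannot be upgraded to unimodality, by \cite{CL}. It says that $d-2\deg P_M(t)$ is the length of a shortest $\tau$-chain, but it does not decide when $\tau(M)>0$. In particular, we do not prove the conjecture of \cite{GPY} that $P_M(t)$ has the largest possible degree when $M$ is connected and regular.
\end{remark}

\section{Algebra}\label{sec:alg}
This section collects the facts that we need about modules over the graded M\"obius algebra, and proves Theorem \ref{product}.

\subsection{The intersection cohomology module}
The {\bf graded M\"obius algebra} $\HH(M)$ has a $\Q$-basis of elements $y_F$ of degree $\rk F$, one for each flat. The product $y_Fy_G$ is $y_{F\vee G}$ if $\rk F+\rk G=\rk(F\vee G)$, and is zero otherwise. Let $\mm$ be the ideal of elements of positive degree.

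The {\bf augmented Chow ring} $\CH(M)$ is the commutative $\Q$-algebra with generators $y_i$ for $i\in E$ and $x_G$ for flats $G\neq E$, all of degree one, and relations
$$y_i=\sum_{G\not\ni i}x_G,\qquad y_ix_G=0\;\;(i\notin G),\qquad x_Gx_{G'}=0\;\;(G,G'\text{ incomparable}).$$
The $y_i$ generate a copy of $\HH(M)$, in which $y_F$ is the product of the $y_i$ over any basis of $F$ \cite[Proposition 2.18]{Semismall}.

By a {\bf module} we mean a finite dimensional graded $\HH(M)$-module. Maps preserve degree unless we say otherwise. We write $N\sh{m}$ for $N$ with all degrees raised by $m$, and $N^*$ for the graded dual. The {\bf stalk} and {\bf costalk} of $N$ at $F$ are
$$\tp_FN:=y_FN/\mm y_FN\qquad\text{and}\qquad\soc_FN:=\{n\in y_FN\mid\mm n=0\},$$
graded as subquotients of $N$. Both are additive functors, and $\mm y_FN=\sum_{G>F}y_GN$.

We use the following results of Braden, Huh, Matherne, Proudfoot, and Wang \cite[Section 1.2, Theorem 1.6(1), Proposition 1.8, Theorem 1.9, and Section 6]{SHT}.

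\begin{theorem}\label{input}
The module $\CH(M)$ has an indecomposable direct summand $\IH(M)$ containing $\HH(M)$, with the following properties.
\begin{enumerate}
\item $\IH(M)^*\cong\IH(M)\sh{-d}$.
\item For each flat $F$, the Poincar\'e polynomial of $\tp_F\IH(M)$ is $t^{\rk F}P_{M^F}(t)$.
\item The Poincar\'e polynomial of $\IH(M)$ is $\sum_Ft^{\rk F}P_{M^F}(t)$.
\end{enumerate}
\end{theorem}

\subsection{Pure modules}
For a flat $G$, let $I_G:=\IH(M_G)$, made into an $\HH(M)$-module by letting $y_F$ act by zero for $F\not\leq G$. A module is {\bf pure} if it is a direct sum of modules $I_G\sh{m}$. The dual of a pure module is pure. The {\bf weight} of $I_G\sh{m}$ is $2m+\rk G$.

For any module $N$, the formula $(y_Fn,y_F\phi)\mapsto\phi(y_Fn)$ defines a perfect $\HH(M)$-invariant pairing between $y_FN$ and $y_FN^*$. It makes the degree $a$ part of $\soc_FN$ dual to the degree $\rk F-a$ part of $\tp_FN^*$. Hence, for $F\leq G$, the Poincar\'e polynomials of $\tp_FI_G$ and $\soc_FI_G$ are
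\begin{equation}\label{poincare}
t^{\rk F}P_{M^F_G}(t)\qquad\text{and}\qquad t^{\rk G}P_{M^F_G}(t^{-1}),
\end{equation}
respectively. The degree bound on Kazhdan-Lusztig polynomials now gives the following.

\begin{lemma}\label{degrees}
Let $X=I_G\sh{m}$ have weight $w$, and let $F$ be a flat.
\begin{enumerate}
\item If $F\not\leq G$, then $y_FX=0$.
\item If $F=G$, then $y_FX=\tp_FX=\soc_FX$ is a line in degree $(w+\rk F)/2$.
\item If $F<G$, then $\tp_FX$ lies in degrees less than $(w+\rk F)/2$, and $\soc_FX$ lies in degrees greater than $(w+\rk F)/2$. In particular, the natural map $\soc_FX\to\tp_FX$ is zero.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{split}
Let $N$ be pure. There are decompositions $N=\bigoplus_KW_K=\bigoplus_KU_K$ of graded vector spaces, indexed by flats, such that
$$y_FN=\bigoplus_{K\geq F}W_K\qquad\text{and}\qquad\ker(y_F:N\to N)=\bigoplus_{K\not\geq F}U_K$$
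for all $F$. If $N=I_E$, then $U_K$ lies in degrees at least $(\crk K)/2$.
\end{lemma}

\begin{proof}
Let $W_K$ be a graded complement to $\mm y_KN$ in $y_KN$. Downward induction on $F$ shows that $y_FN=\sum_{K\geq F}W_K$. Theorem \ref{input} gives $\dim N=\sum_K\dim W_K$, so the sum for $F=\emptyset$ is direct.

Now decompose $N^*$ in this way, and let $N=\bigoplus U_K$ be the dual decomposition. The kernel of $y_F$ on $N$ is the annihilator of $y_FN^*$, which gives the second formula. If $N=I_E$, then $U_K$ is dual to $\tp_K I_E\sh{-d}$, which lies in degrees at most $(d+\rk K)/2-d=-(\crk K)/2$.
\end{proof}

\begin{lemma}\label{fitting}
Let $X$ be a direct sum of shifts of $I_F$. An endomorphism of $X$ that is injective on $y_FX$ is an automorphism. In particular, a map $I_F\sh{m}\to I_F\sh{m'}$ that is non-zero on $y_FI_F\sh{m}$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $f$ be such an endomorphism. By Fitting's lemma, $\ker f^n$ is a direct summand of $X$ for large $n$. By the Krull--Schmidt theorem it is a sum of shifts of $I_F$. It is killed by $y_F$, so it is zero. In the last statement, Lemma \ref{degrees}(2) forces $m=m'$.
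\end{proof}

\subsection{Restriction to a flat}\label{sec:restrict}
The ring homomorphisms $\varphi$ and $\theta$ in the next two proofs are versions of the pullback and deletion maps of \cite{Semismall}. We define them directly.

\begin{lemma}\label{restrict}
Let $N$ be pure and let $F$ be a flat. There exist a graded vector space $V$ and a module map $\rho:N\to V\otimes I_F$ that induces an isomorphism $\tp_FN\to V\otimes y_F$.
\end{lemma}

\begin{proof}
We may assume that $N=I_G$. The cases $F\not\leq G$ and $F=G$ are trivial. Replacing $M$ by $M_G$, we may thus assume that $N=\IH(M)$ and $F<E$.

Let $\Lambda$ be the quotient of $\CH(M)$ by all of the $y_i$ and by the $x_K$ with $K\not\geq F$, and write $\bar c$ for the image of $c$ in $\Lambda$. Define a ring homomorphism $\varphi:\CH(M)\to\Lambda\otimes\CH(M_F)$ as follows. Send $y_i$ to $1\otimes y_i$ if $i\in F$, and to zero otherwise. Put
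$$\varphi(x_K)=\begin{cases}\bar x_K\otimes 1&\text{if }K>F,\\ \bar x_F\otimes 1-\sum_{K'<F}1\otimes x_{K'}&\text{if }K=F,\\ 1\otimes x_K&\text{if }K<F,\\ 0&\text{otherwise.}\end{cases}$$
The sum $\sum_{K\not\ni i}x_K$ goes to $1\otimes y_i$ if $i\in F$, and to $\bar y_i\otimes 1=0$ if $i\notin F$. If $K$ and $K'$ are incomparable, then either one of them is incomparable with $F$, or both are less than $F$, or both are greater than $F$. In each case $x_Kx_{K'}$ goes to zero. If $i\in F\smallsetminus K$, then $K$ is less than or incomparable with $F$, so $y_ix_K$ goes to zero. Thus $\varphi$ is well defined.

In $\CH(M)$, the element $y_F$ kills $x_K$ for all $K\not\geq F$. So $\bar c\mapsto y_Fc$ defines a surjection $\Lambda\to\tp_F\CH(M)$. In $\CH(M_F)$, the non-zero element $y_F$ kills everything of positive degree, so $\varphi(y_Fc)=\bar c\otimes y_F$. It follows that $\varphi$ is injective on stalks at $F$.

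Since $\IH(M)$ is a direct summand of $\CH(M)$, the composite
$$\IH(M)\subset\CH(M)\longrightarrow\Lambda\otimes\CH(M_F)\longrightarrow\Lambda\otimes I_F$$
is also injective on stalks at $F$. The image of the stalk is $V\otimes y_F$ for some graded subspace $V\subset\Lambda$. Compose with a graded linear projection $\Lambda\to V$ to obtain $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
Take $\rho:\IH(M)\to V\otimes I_F$ as in Lemma \ref{restrict}. By \eqref{poincare}, the Poincar\'e polynomial of $V$ is $P_{M^F}(t)$. We will show that $\rho$ is surjective.

Define $\theta:\CH(M_F)\to\CH(M)$ by $\theta(y_i)=y_i$ and $\theta(x_G)=\sum_{K\cap F=G}x_K$. This respects the relations, because an element of $F$ lies in $K$ exactly when it lies in $K\cap F$, and because $K$ and $K'$ are incomparable whenever $K\cap F$ and $K'\cap F$ are.

Let $\pi:\CH(M)\to\IH(M)$ be a projection of modules. Choose a homogeneous basis $\{v_j\}$ of $V$, and elements $n_j\in\IH(M)$ of the same degrees with $\rho(y_Fn_j)=v_j\otimes y_F$. The map
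$$\sigma:V\otimes I_F\to\IH(M),\qquad v_j\otimes u\mapsto\pi\big(\theta(u)\,n_j\big),$$
is linear over the subalgebra $\HH(M_F)\subset\HH(M)$, and it sends $v_j\otimes y_F$ to $y_Fn_j$. Thus $\rho\sigma$ is an $\HH(M_F)$-linear endomorphism of $V\otimes I_F$ that is the identity on $V\otimes y_F$. By Lemma \ref{fitting} it is an automorphism, so $\rho$ is surjective.

Since $\rho$ is $\HH(M)$-linear, it induces a surjection $\tp_\emptyset\IH(M)\to V\otimes\tp_\emptyset I_F$. Taking Poincar\'e polynomials proves the theorem.
\end{proof}

\subsection{Homomorphisms}
The next lemma is the analogue of Soergel's formula for maps between bimodules \cite{Soergel}. Let $\Hom(N,N')$ be the graded space of $\HH(M)$-linear maps of all degrees. List the flats as $F_1,\ldots,F_n$, so that $F_a\leq F_b$ implies $a\leq b$, and put
$$\Hom_a(N,N'):=\{f\in\Hom(N,N')\mid y_{F_b}f=0\text{ for all }b>a\}.$$
This is an increasing filtration, with $\Hom_0=0$ and $\Hom_n=\Hom$.

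\begin{lemma}\label{hom}
If $N$ and $N'$ are pure and $F=F_a$, then restriction to $y_FN$ gives a natural isomorphism
$$\Hom_a(N,N')/\Hom_{a-1}(N,N')\cong\Hom_\Q(\tp_FN,\soc_FN').$$
\end{lemma}

\begin{proof}
An element $f$ of $\Hom_a$ is killed by $\mm y_F$, so it induces a map $\tp_FN\to\soc_FN'$. This map is zero exactly when $f\in\Hom_{a-1}$.

For surjectivity, take homogeneous elements $\lambda\in(\tp_FN)^*$ and $\xi\in\soc_FN'$. Lemma \ref{restrict} gives $f_1\in\Hom(N,I_F)$ with $f_1(z)=\lambda(z)y_F$ for all $z\in y_FN$. Applied to $(N')^*$, it gives $g\in\Hom((N')^*,I_F)$ with $g(y_F\phi)=\phi(\xi)y_F$ for all $\phi$. Identify $I_F$ with a shift of $I_F^*$, scaled so that $1$ corresponds to a functional taking the value $1$ on $y_F$. Then the transpose of $g$ is a map $f_2\in\Hom(I_F,N')$ with $f_2(y_F)=\xi$. The composite $f_2f_1$ is killed by $y_G$ for all $G\not\leq F$, so it lies in $\Hom_a$. It induces the map $z\mapsto\lambda(z)\xi$, and such maps span.
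\end{proof}

\section{Topology}\label{sec:top}
Fix an atom $A$, and call $F$ a {\bf boundary flat} if $F\not\geq A$. Any flat below a boundary flat is again a boundary flat. In this section we resolve $I_E/y_AI_E$ by modules $I_F\sh{m}$ with $F$ a boundary flat, determine the shifts that occur, and read off Theorem \ref{atom}.

\begin{remark}
If $M$ is representable, then $\IH(M)$ is the intersection cohomology of a compactification of a vector space, stratified by flats \cite[Section 1.3]{SHT}. The boundary flats index the strata in the divisor on which the coordinate $A$ is infinite. Our complex models the extension by zero of the intersection cohomology sheaf from the complement of that divisor, and Proposition \ref{vanishing} plays the part of Artin's vanishing theorem. This picture is only motivation, and the proofs do not use it.
\end{remark}

\subsection{The boundary complex}

\begin{proposition}\label{complex}
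There is a bounded complex $C^0\to C^1\to\cdots$ of pure modules, with a chosen decomposition of each term into indecomposable summands, such that:
\begin{enumerate}
\item $C^0=I_E$, and for $i>0$ every summand of $C^i$ is a shift of $I_F$ for a boundary flat $F$;
\item the complex $\tp_FC^\bullet$ is exact for every boundary flat $F$;
\item no component of the differential between indecomposable summands is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $C^0=I_E$ and $C^j=0$ for $j<0$. Suppose that a complex $(C^\bullet,\partial)$ satisfying (1) has been built up to $C^i$, and that $\tp_FC^\bullet$ is exact in all positions less than $i$ for every boundary flat $F$. For such $F$, let $V_F$ be the cokernel of $\tp_FC^{i-1}\to\tp_FC^i$.

Let $\lambda$ be a homogeneous functional on $V_F$. We claim that there is a homogeneous $f\in\Hom(C^i,I_F)$ that induces $\lambda$ on stalks at $F$ and satisfies $f\partial=0$. Lemma \ref{restrict} supplies an $f$ with the first property. Let
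$$Z^j:=\{g\in\Hom(C^j,I_F)\mid y_Fg=0\}.$$
By Lemma \ref{hom}, the sequence $Z^i\to Z^{i-1}\to Z^{i-2}$ has a filtration whose subquotients are obtained by applying $\Hom_\Q(\tp_G(-),\soc_GI_F)$ to $C^{i-2}\to C^{i-1}\to C^i$, for $G<F$. These $G$ are boundary flats, so the sequence is exact in the middle. Since $\lambda$ kills the image of $\tp_FC^{i-1}$, the map $f\partial$ lies in $Z^{i-1}$, and it is a cycle. Hence $f\partial=f'\partial$ for some $f'\in Z^i$ of the same degree as $f$. Replacing $f$ by $f-f'$ proves the claim.

Letting $\lambda$ run over a basis of each $V_F^*$, we obtain a map
$$\partial:C^i\longrightarrow C^{i+1}:=\bigoplus_{F\not\geq A}V_F\sh{-\rk F}\otimes I_F$$
with $\partial^2=0$. Its $F$-component induces the quotient map $\tp_FC^i\to V_F$. Therefore $\tp_FC^\bullet$ is now exact in position $i$.

Suppose that $V_F=0$ whenever $\rk F>p$. Then for each boundary flat $F$ of rank at least $p$, we have $\tp_FC^{i+1}=V_F$, so the cokernel at $F$ vanishes at the next step. The process therefore stops, and yields a bounded complex satisfying (1) and (2).

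If some component of $\partial$ between indecomposable summands is an isomorphism, then Gaussian elimination writes $C^\bullet$ as the direct sum of a contractible complex and a complex with those two summands removed. The latter still satisfies (2). It also satisfies (1), since $I_E$ is not a summand of $C^1$. After finitely many such steps, (3) holds.
\end{proof}

We fix such a complex for the rest of the paper.

\begin{lemma}\label{cohomology}
For every flat $F$, we have $H^0(y_FC^\bullet)=y_{F\vee A}I_E$ and $H^i(y_FC^\bullet)=0$ for $i>0$.
\end{lemma}

\begin{proof}
Since $y_{F\vee A}$ kills $C^i$ for $i>0$, the subcomplex $y_{F\vee A}C^\bullet$ of $y_FC^\bullet$ is just $y_{F\vee A}I_E$ in position zero. Enlarge this subcomplex by adding the subcomplexes $y_GC^\bullet$ one at a time, where $G$ runs over the boundary flats $G\geq F$ in order of decreasing rank. By Lemma \ref{split}, the successive quotients are the complexes $\tp_GC^\bullet$, and these are exact.
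\end{proof}

\subsection{Costalks}
Fix a boundary flat $F$. A {\bf diagram} $\cD$ is a covariant functor from the poset $[F,E]$ to vector spaces. Graded diagrams will be treated one degree at a time. Put
$$\Gamma(\cD):=\ker\Big(\cD(F)\to\bigoplus_{G>F}\cD(G)\Big).$$
This functor is left exact, and we write $R^i\Gamma$ for its derived functors.

For an order-convex subset $J\subset[F,E]$, let $\Q_J$ be the diagram that equals $\Q$ on $J$, with identity maps, and is zero elsewhere. The diagram $\Q_{[F,K]}$ is injective, because it represents the exact functor $\cD\mapsto\cD(K)^*$. For $K\geq F\vee A$, let $J_K$ be the set of boundary flats in $[F,K]$.

\begin{lemma}\label{poset}
Let $K\geq F\vee A$, and let $r=\rk K-\rk F$. Then $R^i\Gamma(\Q_{J_K})=0$ unless $i=r-1$, and $R^i\Gamma(\Q_{[F\vee A,K]})=0$ unless $i=r$.
\end{lemma}

\begin{proof}
We have $\Gamma(\cD)=\Hom(\Q_{\{F\}},\cD)$. There is an exact sequence
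$$0\to\Q_{(F,E]}\to\Q_{[F,E]}\to\Q_{\{F\}}\to 0,$$
whose middle term is projective. The groups $\operatorname{Ext}^i(\Q_{(F,E]},\cD)$ are the derived limits of $\cD$ over $(F,E]$. As $J_K$ is closed downward in $[F,E]$, the derived limits of $\Q_{J_K}$ are the cohomology groups of the order complex of $J_K\smallsetminus\{F\}$. The long exact sequence thus gives
$$R^i\Gamma(\Q_{J_K})\cong\widetilde H^{i-1}(J_K\smallsetminus\{F\};\Q),$$
where the empty complex has reduced cohomology $\Q$ in degree $-1$.

Wachs and Walker \cite{WW} proved that removing all elements above a fixed atom (including the atom) from a geometric lattice of rank $r$ leaves a geometric semilattice of rank $r-1$, and that geometric semilattices are shellable. Apply this to the lattice $[F,K]$ and its atom $F\vee A$. It shows that $J_K\smallsetminus\{F\}$ has reduced cohomology only in degree $r-2$, which is the first statement. The second follows from the exact sequence
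$$0\to\Q_{[F\vee A,K]}\to\Q_{[F,K]}\to\Q_{J_K}\to 0,$$
since the middle term is injective and is killed by $\Gamma$.
\end{proof}

\begin{proposition}\label{vanishing}
For every boundary flat $F$ and every $i$, the graded vector space $H^i(\soc_FC^\bullet)$ vanishes in degrees less than $(d+\rk F-i)/2$.
\end{proposition}

\begin{proof}
To a module $N$ we attach the graded diagram $G\mapsto N/\ker(y_G)$, whose maps are the natural surjections. Multiplication by $y_G$ identifies its value at $G$ with $(y_GN)\sh{-\rk G}$, and multiplication by $y_F$ identifies $\Gamma$ of it with $(\soc_FN)\sh{-\rk F}$. If $N$ is pure, then Lemma \ref{split} shows that this diagram is $\bigoplus_{K\geq F}U_K\otimes\Q_{[F,K]}$, so it is injective.

Let $\cC^\bullet$ be the complex of diagrams attached to $C^\bullet$. By Lemma \ref{cohomology}, it is an injective resolution of $\cK:=H^0(\cC^\bullet)$. We must therefore show that $R^i\Gamma(\cK)$ vanishes in degrees less than $(\crk F-i)/2$.

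From now on, let $U_K$ be the spaces of Lemma \ref{split} for $I_E$. Lemma \ref{cohomology} describes $\cK$ as follows. If $G\geq A$, then $\cK(G)=I_E/\ker(y_G)$. If $G$ is a boundary flat, then $y_Gy_A=y_{G\vee A}$, and $\cK(G)$ is the image of $y_AI_E$ in $I_E/\ker(y_G)$. In this case multiplication by $y_A$ gives an isomorphism
$$\big(I_E/\ker(y_{G\vee A})\big)\sh{1}\cong\cK(G),$$
compatible with the maps between boundary flats. The values at flats $G\geq A$ form a subdiagram, and so we have an exact sequence
$$0\to\bigoplus_{K\geq F\vee A}U_K\otimes\Q_{[F\vee A,K]}\longrightarrow\cK\longrightarrow\bigoplus_{K\geq F\vee A}U_K\sh{1}\otimes\Q_{J_K}\to 0.$$

Let $r=\rk K-\rk F$, so that $U_K$ lies in degrees at least $(\crk F-r)/2$. By Lemma \ref{poset}, the $K$-summand on the left contributes to $R^i\Gamma$ only when $i=r$, and then in degrees at least $(\crk F-i)/2$. The $K$-summand on the right contributes only when $i=r-1$, and then in degrees at least $(\crk F-i+1)/2$. The long exact sequence completes the proof.
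\end{proof}

\subsection{Linearity}

\begin{proposition}\label{linear}
Every indecomposable summand of $C^i$ has weight $d-i$.
\end{proposition}

\begin{proof}
This holds for $i=0$. Let $X$ be a summand of $C^i$ with $i>0$. It is a shift of $I_F$ for some boundary flat $F$. Let $w$ be its weight, and let $\xi$ span $y_FX=\tp_FX=\soc_FX$, so that $\xi$ has degree $(w+\rk F)/2$.

We make a preliminary observation. Let $X'$ be a summand of $C^{i-1}$ or $C^{i+1}$, and suppose that the component of $\partial$ between $X$ and $X'$ is non-zero on the submodules $y_FX$ and $y_FX'$. Then $X'$ is a shift of $I_G$ for some $G>F$. Indeed, $G\geq F$ by Lemma \ref{degrees}(1), and $G=F$ is ruled out by Lemma \ref{fitting} and Proposition \ref{complex}(3). So Lemma \ref{degrees}(3) applies to $X'$.

We first show that $w\leq d-i$, by induction on $i$. Each non-zero component of $\partial\xi$ lies in $\soc_FX'$ for some such $X'$, and therefore has zero image in $\tp_FX'$. Thus $\xi$ is a cycle in the exact complex $\tp_FC^\bullet$. It follows that some summand $X'$ of $C^{i-1}$, of weight $w'$, has a stalk $\tp_FX'$ that maps onto $\tp_FX$. Lemma \ref{degrees}(3) gives $(w+\rk F)/2<(w'+\rk F)/2$. Hence $w<w'\leq d-i+1$.

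Now suppose that $w<d-i$ for some summand, and choose such a summand $X$ with $i$ as large as possible. Every summand $X'$ of $C^{i+1}$ has weight $d-i-1\geq w$. A non-zero component of $\partial\xi$ in $\soc_FX'$ would have degree greater than $(w+\rk F)/2$ by Lemma \ref{degrees}(3), which is impossible. So $\xi$ is a cycle in $\soc_FC^\bullet$.

For a summand $X'$ of $C^{i-1}$, the component $\soc_FX'\to\soc_FX=\tp_FX$ factors through the natural map $\soc_FX'\to\tp_FX'$. By the observation and Lemma \ref{degrees}(3), this component is zero. So $\xi$ is not a boundary. We have found a non-zero class in $H^i(\soc_FC^\bullet)$ of degree $(w+\rk F)/2<(d+\rk F-i)/2$, contradicting Proposition \ref{vanishing}.
\end{proof}

\subsection{Multiplicities}\label{sec:mult}
It remains to count the summands of the complex.

\begin{proof}[Proof of Theorem \ref{atom}]
By Proposition \ref{linear}, every summand of $C^i$ has the form $I_G\sh{(\crk G-i)/2}$, with $i\equiv\crk G\pmod 2$. Let $m_{G,i}$ be the multiplicity of this module in $C^i$, and define the Laurent polynomial
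$$m_G(t):=\sum_i m_{G,i}\,t^{(\crk G-i)/2}\succeq 0.$$
Then $m_E(t)=1$, and $m_G(t)$ involves only powers of $t$ up to $(\crk G-1)/2$ when $G\neq E$.

The complex $\tp_FC^\bullet$ is exact if $F\not\geq A$, and it consists of $\tp_FI_E$ alone if $F\geq A$. Taking graded Euler characteristics and using \eqref{poincare}, we find that
\begin{equation}\label{euler}
\sum_{G\geq F}(-1)^{\crk G}P_{M^F_G}(t)\,m_G(t)=\begin{cases}P_{M^F}(t)&\text{if }F\geq A,\\ 0&\text{if }F\not\geq A.\end{cases}
\end{equation}
Multiply by $(-1)^{\rk F}Q_{M_F}(t)$ and sum over $F$. By \eqref{inverse} applied to each $M_G$, the left side becomes $(-1)^dm_\emptyset(t)$. The right side becomes $(-1)^dR_{M,A}(t)$. Thus $R_{M,A}(t)=m_\emptyset(t)\succeq 0$, which proves part 3.

Next, let $F$ be a boundary flat of odd corank, and take the coefficient of $t^{(\crk F-1)/2}$ in \eqref{euler}. The terms with $F<G<E$ have degree at most $(\crk F-2)/2$, so they do not contribute. The terms $G=E$ and $G=F$ contribute $\tau(M^F)$ and $-m_{F,1}$. Flats of even corank do not appear in $C^1$, so
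$$C^1\cong\bigoplus_{\substack{F\not\geq A\\ \crk F\text{ odd}}}I_F\sh{(\crk F-1)/2}^{\oplus\tau(M^F)}.$$
By \eqref{poincare}, the Poincar\'e polynomial of $\tp_\emptyset C^1$ is $B_{M,A}(t)$. Since $\emptyset$ is a boundary flat, $\tp_\emptyset I_E$ injects into $\tp_\emptyset C^1$. This proves part 2.

Finally, Lemma \ref{cohomology} with $F=\emptyset$ says that the kernel of $I_E\to C^1$ is $y_AI_E$. Passing to the elements killed by $\mm$ gives an exact sequence
$$0\to\soc_AI_E\to\soc_\emptyset I_E\to\soc_\emptyset C^1.$$
By \eqref{poincare}, this implies that
$$t^dP_M(t^{-1})\preceq t^dP_{M^A}(t^{-1})+\sum_{F\not\geq A}\tau(M^F)\,t^{\rk F+(\crk F-1)/2}P_{M_F}(t^{-1}).$$
Replace $t$ by $t^{-1}$ and multiply by $t^d$. The power of $t$ in the summand indexed by $F$ becomes $t^{(\crk F+1)/2}$, so the sum becomes $tB_{M,A}(t)$. This proves part 1.
\end{proof}

\begin{thebibliography}{BHM$^+$26}
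\small

\bibitem[Bad26]{Bad}
E.~Badalov, \emph{Prescribed Tur\'an sign patterns for inverse Kazhdan--Lusztig polynomials of matroids}, arXiv:2609.13417.

\bibitem[Bra06]{Braden}
T.~Braden, \emph{Remarks on the combinatorial intersection cohomology of fans}, Pure Appl. Math. Q. \textbf{2} (2006); arXiv:math/0511488.

\bibitem[BHM$^+$20]{SHT}
T.~Braden, J.~Huh, J.~P. Matherne, N.~Proudfoot, and B.~Wang, \emph{Singular Hodge theory for combinatorial geometries}, arXiv:2010.06088.

\bibitem[BHM$^+$22]{Semismall}
T.~Braden, J.~Huh, J.~P. Matherne, N.~Proudfoot, and B.~Wang, \emph{A semi-small decomposition of the Chow ring of a matroid}, Adv. Math. \textbf{409} (2022).

\bibitem[BHM$^+$26]{Parity}
T.~Braden, J.~Huh, J.~P. Matherne, N.~Proudfoot, and B.~Wang, \emph{The parity module of a matroid}, arXiv:2610.20234.

\bibitem[BM99]{BM}
T.~Braden and R.~MacPherson, \emph{Intersection homology of toric varieties and a conjecture of Kalai}, Comment. Math. Helv. \textbf{74} (1999).

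\bibitem[CL26]{CL}
R.~Cheng and S.~Liu, \emph{Kazhdan--Lusztig polynomials of matroids need not be unimodal}, arXiv:2607.24186.

\bibitem[EPW16]{EPW}
B.~Elias, N.~Proudfoot, and M.~Wakefield, \emph{The Kazhdan-Lusztig polynomial of a matroid}, Adv. Math. \textbf{299} (2016); arXiv:1412.7408.

\bibitem[EW14]{EW}
B.~Elias and G.~Williamson, \emph{The Hodge theory of Soergel bimodules}, Ann. of Math. (2) \textbf{180} (2014).

\bibitem[GX21]{GX}
A.~L.~L. Gao and M.~H.~Y. Xie, \emph{The inverse Kazhdan-Lusztig polynomial of a matroid}, J. Combin. Theory Ser. B \textbf{151} (2021); arXiv:2007.15349.

\bibitem[GPY17]{GPY}
K.~Gedeon, N.~Proudfoot, and B.~Young, \emph{Kazhdan-Lusztig polynomials of matroids: a survey of results and conjectures}, S\'em. Lothar. Combin. \textbf{78B} (2017); arXiv:1611.07474.

\bibitem[Pol99]{Polo}
P.~Polo, \emph{Construction of arbitrary Kazhdan-Lusztig polynomials in symmetric groups}, Represent. Theory \textbf{3} (1999).

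\bibitem[Soe07]{Soergel}
W.~Soergel, \emph{Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu \textbf{6} (2007).

\bibitem[Vec21]{Vecchi}
L.~Vecchi, \emph{On matroid modularity and the coefficients of the inverse Kazhdan-Lusztig polynomial of a matroid}, arXiv:2103.08580.

\bibitem[WW86]{WW}
M.~L. Wachs and J.~W. Walker, \emph{On geometric semilattices}, Order \textbf{2} (1986).

\bibitem[XZ]{XZ}
M.~H.~Y. Xie and P.~B. Zhang, \emph{Log-concavity of inverse Kazhdan-Lusztig polynomials of paving matroids}.

\bibitem[Zha26]{Zhang}
P.~B. Zhang, \emph{Real-rootedness of Kazhdan--Lusztig polynomials of sparse paving matroids}, arXiv:2610.07099.

\end{thebibliography}
\end{document}
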